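# Chain of Oscillators with Long-Range Interaction: Exact Threshold and Critical Exponent of the Transition to Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a ring of $N$ identical forced Ginzburg–Landau oscillators with weak interaction $1/l^{1+\alpha}$. In an open domain of parameters we prove that there is a sharp threshold, independent of $N$. On one side of it every solution locks to the external force. Immediately on the other side, long rings have an open set of initial conditions whose number of positive Lyapunov exponents grows in proportion to $N$. When $\alpha$ decreases through its critical value $\alpha_c$, the entropy per oscillator is bounded above and below by constant multiples of $(\alpha_c-\alpha)^{(2+\alpha_c)/(1+\alpha_c)}$.

**Simulations suggest that a slight increase in the range of interaction can turn a synchronized chain into a turbulent one. We describe a regime where such a transition can be derived rigorously. At the threshold, isolated defects of the locked state begin to oscillate. A power law has no length scale, so a suitably spaced group of defects is chaotic however small the oscillations are. The density of these groups determines the growth of entropy.**

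## I. Introduction

Our aim is to prove that a chain of nonlinear oscillators with long-range interaction passes from synchronization to extensive chaos as $\alpha$ decreases, and to find the scaling law of this transition.

The model is that of Zaslavsky, Edelman and Tarasov [1], which builds on [2,3]. Integrating 512 oscillators, they observed an abrupt loss of synchronization near $\alpha=1.93$, and they left the nature of the disordered motion open. Other analytical studies of power-law coupling concern the existence and stability of synchronized states [4,5].

Space-time chaos has been proved for lattices of maps that are already chaotic [6]. For the Ginzburg–Landau equation, the closest theorem known to us is that of Turaev and Zelik [7]. They obtained positive space-time topological entropy for a forced quintic equation, using a grid of chaotic soliton pairs. The solutions in their construction are specially selected and are not shown to attract. Chaos has also been proved for finite networks with suitable diffusive coupling [8]. Robust chaos has been proved for four phase oscillators with a multiharmonic interaction [9], where it is noted that weakly coupled copies remain chaotic. We take the idea of distant chaotic groups from [7,9]. These works do not determine the boundary of chaos or the size of the entropy near it.

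Here we obtain both for the equation of [1], with chaos on an open set of initial conditions. Our parameter domain includes the values $b=-2$, $c=2$ used there, but with a different detuning and force.

Section II states the result. Sections III and IV treat one oscillator and the stationary patterns of the chain. Section V proves synchronization and the upper bound for the entropy. Section VI constructs a chaotic group of defects, and Sec. VII completes the proof and gives the dependence on $\alpha$.

## II. Forced chain with long-range interaction

Consider solutions with $Z_{n+N}=Z_n$ of

$$\dot Z_n=F(Z_n)+E+\epsilon(1+ic)\sum_{m\in\mathbb Z}J_{nm}(Z_m-Z_n),\qquad F(Z)=(1+ia)Z-(1+ib)|Z|^2Z. \tag{1}$$

Here $J_{nm}=|n-m|^{-s}$, $J_{nn}=0$ and $s=1+\alpha$. We write $H(\alpha)=\sum_mJ_{nm}$. The normalization simulated in [1] is

$$\epsilon=-\frac1{2\Gamma(-\alpha)\cos(\pi\alpha/2)}=\frac{\Gamma(1+\alpha)}{\pi}\sin\frac{\pi\alpha}2 . \tag{2}$$

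Until Sec. VII we treat $\epsilon$ and $\alpha$ as independent. An equilibrium of (1) is a state in which every oscillator is locked to the force.

At a site where $|Z_n|$ is maximal and large, the cubic term dominates. Hence there is an absorbing ball in the supremum norm, independent of $N$. Let $h_N$ be the topological entropy of the flow $\Phi^t$ on its global attractor. By Lyapunov exponents we mean the lower exponential growth rates of the singular values of $d\Phi^t$.

Put $D(\rho)=1+ia-(1+ib)\rho$, $D_0=|D(1/2)|$ and $E_0=D_0/\sqrt2$. At $E=E_0$ the equilibria of one uncoupled oscillator are $Z=-E_0/D(\rho)$, where $\rho=|Z|^2$ solves

$$\rho|D(\rho)|^2=E_0^2. \tag{3}$$

**Condition A.** We have $a>b>1$ and $2D_0^2>(1+b^2)(D_0+\frac12)$, and (3) has three roots $\frac12<\rho_S<\rho_P$.

Call the three equilibria $Q,S,P$. The matrix $F'$ has trace $2-4\rho$ and determinant $(\rho|D|^2)'$. Thus $S$ is a saddle, $P$ is a sink, and $Q$ has eigenvalues $\pm i\Omega$, where $\Omega^2=(a-b)^2-(1+b^2)/4$.

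Let $\dot A=i\Omega A-g|A|^2A+\dots$ be the normal form at $Q$, with $g=g_r+ig_i$. Define

$$\gamma=1+\frac{ic(a-b)}\Omega,\qquad \vartheta=\frac4{\Omega^2}\Big(1+i\,\frac{4b(a-b)+1+b^2}{4\Omega}\Big),$$

$$\kappa_Y=\vartheta E_0\operatorname{Re}[(1+ic)(Y-P)],\qquad Y=Q,S,P.$$

**Condition B.** We have $g_r>0$, $\operatorname{Re}\kappa_Q>1$, $\operatorname{Re}\kappa_S>0$, $\operatorname{Re}(\bar g\gamma)<0$ and $\operatorname{Im}(\bar g\kappa_Q)\ne0$.

Both conditions are open, and they hold at $(a,b,c)=(4,2,-2)$. Complex conjugation changes this point to $(-4,-2,2)$.

**Theorem.** *Assume A and B, and let $I\subset(0,\infty)$ be a compact interval. There are constants $\delta_0,C>0$ and a real-analytic function*

$$E_c(\epsilon,\alpha)=E_0+kH(\alpha)\epsilon+O(\epsilon^2),\qquad k=\frac{\Omega^2(\operatorname{Re}\kappa_Q-1)}{4E_0}, \tag{4}$$

*with the following properties for $\alpha\in I$, $0<\epsilon<\delta_0$ and $E_0\le E<E_0+\delta_0$.*

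*(i) If $E\ge E_c$, then for every $N$ every solution converges to an equilibrium.*

*If $E<E_c$, put $\Delta=E_c-E$ and $L=(\epsilon/\Delta)^{1/(1+\alpha)}$. Then:*

*(ii) For $N<L/C$ every solution still converges to an equilibrium.*

*(iii) For $N\ge CL$ there is a nonempty open set of initial conditions, each having at least $N/(CL)$ Lyapunov exponents greater than $\Delta/C$.*

*(iv) For $N\ge CL$,*

$$C^{-1}\le\frac{h_N/N}{\epsilon^{-1/(1+\alpha)}\,\Delta^{(2+\alpha)/(1+\alpha)}}\le C. \tag{5}$$

Below, $\delta=|\epsilon|+|E-E_0|$. The letter $C$ denotes constants that depend only on $a,b,c$ and $I$.

## III. Locked states of one oscillator

We first check the example $(4,2,-2)$. Here $D_0^2=37/4$, $\Omega^2=11/4$ and $\rho_{S,P}=(31\mp\sqrt{221})/20$. The last inequality in A reads $37>5(\sqrt{37}+1)$, which is true.

At an equilibrium, $E_0\operatorname{Re}[(1+ic)Z]=\rho(7-3\rho)$. This gives $\operatorname{Re}\kappa_Q\approx3.60$ and $\operatorname{Re}\kappa_S\approx4.97$.

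With $Z=Q(1+w)$ the oscillator obeys

$$\dot w=2iw-\tfrac12(1+2i)(\bar w+w^2+2|w|^2+|w|^2w).$$

Substitute $w=(\mu+i)A+(\bar\mu+i)\bar A$, where $\mu=-\frac12+i\Omega$. Then $\dot A=i\Omega A+\sum f_{jl}A^j\bar A^l$, with

$$f_{20}=\tfrac{23}4-\tfrac i{8\Omega},\quad f_{11}=-\tfrac{19}2+\tfrac{43i}{4\Omega},\quad f_{02}=\tfrac54-\tfrac{45i}{8\Omega},\quad f_{21}=-4-\tfrac{37i}{2\Omega}.$$

The standard formula [10] gives

$$g=-f_{21}-\frac i\Omega\Big(f_{20}f_{11}-|f_{11}|^2-\tfrac23|f_{02}|^2\Big)=\frac{296}{11}\Big(1+\frac{14099\,i}{1776\,\Omega}\Big).$$

Since $\gamma=1-4i/\Omega$ and $\kappa_Q$ is a positive multiple of $1+21i/(4\Omega)$, condition B follows.

We now return to general parameters satisfying A and B.

**Lemma 1.** *Given $r>0$, if $\delta$ is small enough, then each component of each solution of (1) eventually stays within distance $r$ of one of $Q,S,P$.*

*Proof.* Take an invariant probability measure of $\dot Z=F(Z)+E_0$, and suppose that $\bar\rho=\langle|Z|^2\rangle\le\frac12$. Put $D=D(\bar\rho)$, $Z_*=-E_0/D$ and $m=\langle Z\rangle-Z_*$. Since $\frac12$ is the smallest root of (3), we have $|Z_*|^2\ge\bar\rho$. Averaging the equations for $Z$ and $\rho=|Z|^2$ gives

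$$Dm=(1+ib)\operatorname{Cov}(\rho,Z),\qquad \operatorname{Var}\rho=E_0\operatorname{Re}\langle Z\rangle+\bar\rho(1-\bar\rho)\le E_0\operatorname{Re}m.$$

Also $\operatorname{Var}Z\le-2\operatorname{Re}(\bar Z_*m)$. The Cauchy–Schwarz inequality, together with $2\operatorname{Re}m\operatorname{Re}(\bar pm)\le(|p|+\operatorname{Re}p)|m|^2$ for $p=-Z_*$, yields

$$|D|^4|m|^2\le(1+b^2)E_0^2(|D|+1-\bar\rho)|m|^2.$$

For $\rho\le\frac12$ we have $d|D|/d\rho\le-1$, because $a>b>1$. Therefore

$$|D|+1-\bar\rho\le2|D|-D_0+\tfrac12\le(D_0+\tfrac12)|D|^2/D_0^2.$$

Condition A forces $m=0$, so the measure is concentrated at $Q$. Every other invariant measure thus has negative mean divergence $2-4\bar\rho$.

The point $Q$ is asymptotically stable, since $g_r>0$. Remove a small forward-invariant neighbourhood of $Q$ from the planar global attractor. The remainder is compact and backward invariant, and all its invariant measures have negative mean divergence. The backward flow therefore expands area on it uniformly, so its area is zero. Hence the whole attractor has zero area. This excludes periodic orbits and homoclinic loops.

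After a transient, each component of (1) solves the planar equation with an error $O(\delta)$. Choose strictly trapping neighbourhoods of $Q$ and $P$ of radius less than $r$. Suppose the lemma fails along a sequence $\delta\to0$. Time translates then converge to a bounded complete planar orbit that avoids these neighbourhoods and is not $S$. By the Poincaré–Bendixson theorem both its limit sets are $\{S\}$. It is therefore a homoclinic loop, a contradiction. ∎

## IV. Parameters of stability of stationary patterns

A pattern is a sequence $\sigma_n\in\{Q,S,P\}$. The sites in $X=\{n:\sigma_n=Q\}$ will be called defects. The implicit function theorem in $\ell^\infty$ continues every pattern to an equilibrium $Z^\sigma$, as in [11]. If $Z$ and $\bar Z$ are treated as independent, this equilibrium is analytic in $(\epsilon,E)$ on a complex neighbourhood of $(0,E_0)$ that does not depend on $\sigma$.

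Put $G_{nm}=\delta_{nm}+J_{nm}$. Splitting the convolution at half the distance gives $(G^2)_{nm}\le CG_{nm}$. Matrices with entries $O(G_{nm})$ therefore form a Banach algebra (compare [12]).

Let $\mathcal L$ be the linearization at $Z^\sigma$. On a small fixed circle around $i\Omega$, its resolvent is bounded in this algebra. Let $\Pi$ be the corresponding spectral projection. Let $\iota$ embed sequences on $X$ along the $i\Omega$-eigenvector of $F'(Q)$, and let $\mathsf p$ be the left inverse given by the left eigenvector. In the linear approximation, $A=\mathsf p\Pi(Z-Z^\sigma)$ satisfies

$$\dot A=MA,\qquad M=(\mathsf p\mathcal L\Pi\iota)(\mathsf p\Pi\iota)^{-1}.$$

For a single defect in an infinite background of $P$, the matrix $M$ is a number $\lambda_*(\epsilon,E,\alpha)$. It is also analytic in $\alpha$, because $J$ is analytic as an element of $\ell^1$. Put

$$\tau=\operatorname{Re}\lambda_*,\qquad d_n=\sum_{m:\ \sigma_m\ne P}J_{nm}.$$

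**Lemma 2.** *Uniformly in the pattern, for distinct $n,m\in X$,*

$$M_{nm}=\epsilon J_{nm}(\gamma+O(\delta)),\qquad M_{nn}=\lambda_*-\epsilon\sum_lJ_{nl}\kappa_{\sigma_l}+O(\epsilon\delta d_n). \tag{6}$$

*Moreover, $\lambda_*=i\Omega+\epsilon H(\kappa_Q-\gamma)-\vartheta E_0(E-E_0)+O(\delta^2)$.*

*Proof.* The algebra bound gives $M_{nm}=O(J_{nm})$. Compare $\sigma$ with the single-defect pattern at $n$. At sites where the patterns agree, the difference $z$ of the two equilibria satisfies $|z|\le C|\epsilon|G|z|$. A Neumann series gives

$$|z_j|\le Cb_j,\qquad b_j=\sum_{l\ne n,\ \sigma_l\ne P}G_{jl}.$$

The two linearizations differ by a diagonal matrix with entries $O(b_j)$. By the resolvent identity, the $(n,n)$ entries of their resolvents differ by at most $C\sum_jG_{nj}b_jG_{jn}\le Cd_n$. Taking the $(n,n)$ entry of $M\mathsf p\Pi\iota=\mathsf p\mathcal L\Pi\iota$, we obtain $M_{nn}-\lambda_*=O(d_n)$.

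These bounds hold for complex parameters, and both $M_{nm}$ and $M_{nn}-\lambda_*$ vanish at $\epsilon=0$. Cauchy's estimates give the remainders in (6).

The first variation of $M$ is $\mathsf p(\delta\mathcal L)\iota$. Adding $t(1+ic)$ to $F'(Q)$ changes its eigenvalue by $t\gamma+O(t^2)$, so the coupling contributes $\epsilon\gamma(J-H)$. The eigenvalue of $F'(Z)$ is

$$1-2\rho+i\sqrt{(a-2b\rho)^2-(1+b^2)\rho^2}.$$

To first order, an additional force $f$ changes $\rho$ by $2E_0\operatorname{Re}f/\Omega^2$ and this eigenvalue by $-\vartheta E_0\operatorname{Re}f$. At a defect,

$$f=E-E_0+\epsilon(1+ic)\sum_lJ_{nl}(\sigma_l-Q),$$

which gives the stated coefficients. ∎

We define $E_c$ by $\tau=0$. Lemma 2 gives (4) and shows that $\tau$ is comparable to $E_c-E$. In the proofs we may therefore take $L=(\epsilon/\tau)^{1/s}$.

From now on patterns are $N$-periodic, and norms and scalar products are taken over one period. Since $J$ is symmetric and $\operatorname{Re}\gamma=1$, condition B and (6) give, for some $c_0>0$,

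$$\operatorname{Re}\langle MA,A\rangle\le\sum_{n\in X}(\tau-c_0\epsilon d_n)|A_n|^2. \tag{7}$$

Thus no arrangement of defects has an oscillatory instability before the isolated defect does.

We also need a normal form that is uniform in $N$. Define the norm of a tensor $T_{n_0\dots n_j}$ by fixing one index, summing $|T|$ over the others, and maximizing over the choice and value of the fixed index. This norm is submultiplicative under substitution. Hölder's inequality gives

$$\sum|T_{n_0\dots n_j}|\,|v^0_{n_0}\cdots v^j_{n_j}|\le\|T\|\prod_l\|v^l\|_{p_l},\qquad\sum_l\frac1{p_l}=1. \tag{8}$$

We use power series whose terms of degree $j$ have norm at most $C^j$. This class is closed under composition and near-identity inversion. A symbol such as $O(A^3)$ or $O(vy)$ denotes a series of this class in which every term contains the indicated factors or their conjugates.

Let $y$ be the spectral component complementary to $\Pi+\bar\Pi$, restricted to the sites outside $X$, and put $v=(A,y)$. We remove all terms quadratic in $A,\bar A$ from both equations. At $\delta=0$ the homological operators multiply coefficients by $i\Omega$, $-i\Omega$ or $-3i\Omega$ in the first equation. In the second they multiply by $ij\Omega-F'(\sigma_n)$, with $j=0,\pm2$. These operators are invertible, and they remain so in the tensor norm for small $\delta$.

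Next apply at each defect the cubic normalizing transformation of one oscillator. For $\|v\|_\infty\le r$, with $r$ small and fixed, we obtain

$$\begin{aligned}\dot A&=MA-g|A|^2A+O(\delta A^3)+O(A^4)+O(vy),\\ \dot y&=\mathcal Hy+O(A^3)+O(vy).\end{aligned} \tag{9}$$

Here $|A|^2A$ is taken site by site, and $\mathcal H=\operatorname{diag}F'(\sigma_n)+O(\delta)$.

## V. Synchronization and upper bound for the entropy

At $P$ and $S$ choose quadratic forms whose derivatives along the linearized flows are at most $-2|y|^2$. The form at $S$ is indefinite. Let $V(y)$ be their sum over the sites, and put $W=\frac12\|A\|_2^2+K_0V(y)$.

By (8), the remainders in (9) contribute to $\dot W$ at most

$$C(\delta+r)\|A\|_4^4+C(1+K_0r)\|A\|_4^2\|y\|_2+C(1+K_0)r\|y\|_2^2.$$

Choose $K_0$ large, then $r$ small, then $\delta_0$ small. With (7) we get

$$\dot W\le\sum_{n\in X}(\tau-c_0\epsilon d_n)|A_n|^2-\frac{g_r}2\|A\|_4^4-\|y\|_2^2. \tag{10}$$

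By Lemma 1, every solution eventually stays in the coordinate neighbourhood of one pattern, where $W$ is bounded. If $\tau\le0$, then (10) implies $v\to0$. This proves (i).

Now let $\tau>0$, and put $X_0=\{n\in X:c_0\epsilon d_n<2\tau\}$. A site of $X_0$ is at distance at least $L/C$ from every other defect, including its own periodic images. So $X_0$ is empty for $N<L/C$, and (10) proves (ii).

In general, $X_0$ has $N_0\le CN/L$ sites per period, and

$$\tau-c_0\epsilon d_n\le2\tau\mathbf 1_{X_0}(n)-\tau.$$

By Lemma 1, an ergodic measure is supported near one pattern. Average (10) over it and use $2\tau|A_n|^2\le g_r|A_n|^4/4+4\tau^2/g_r$. The result is

$$\langle\mathcal D\rangle\le C\tau^2N_0,\qquad\mathcal D=\tau\|A\|_2^2+\|A\|_4^4+\|y\|_2^2. \tag{11}$$

We turn (11) into an entropy bound by a trace estimate, a method that goes back to [13]. The unstable directions at saddle sites must first be removed.

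In the original coordinates, cut off $Z-Z^\sigma$ site by site in every term except the linear part at $\delta=0$. The remaining terms are then bounded and have derivative $O(r+\delta)$ in $\ell^2$. The global center manifold theorem [14] gives an invariant $C^1$ graph of slope $O(r+\delta)$ that contains every bounded complete orbit. Its constants depend only on the exponential estimates for the uncoupled linear flow, so they are uniform in $N$.

Our measure lies on this graph. On its tangent vectors $(\xi,\zeta)=(\delta A,\delta y)$, the form

$$w=\tfrac12\|\xi\|_2^2+V(\zeta)\ge\tfrac14\|\xi\|_2^2$$

is a Riemannian metric.

Write the derivative of the nonlinear part of (9) in blocks $B_{jl}$. Their operator norms are $O(r)$. By (8), their Hilbert–Schmidt norms satisfy

$$\|B_{11}\|_{HS}^2+\|B_{21}\|_{HS}^2\le C(\|A\|_4^4+\|y\|_2^2),\qquad\|B_{12}\|_{HS}^2\le C\|v\|_2^2.$$

Completing the square in $\zeta$ gives $\dot w\le\langle\mathcal S\xi,\xi\rangle$, where

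$$\mathcal S=2\tau\mathbf 1_{X_0}+\Big(\frac{B_{11}+B_{11}^*}2-\tau\Big)_++C(B_{12}B_{12}^*+B_{21}^*B_{21})\ge0.$$

The operators here are real-linear, and $(\cdot)_+$ denotes the positive part. Since $(x-\tau)_+\le x^2/(4\tau)$,

$$\operatorname{tr}\mathcal S\le C(\tau N_0+\mathcal D/\tau).$$

In the metric $w$, volumes of every dimension grow at a rate at most $2\operatorname{tr}\mathcal S$. By (11), the sum of the positive Lyapunov exponents on the graph is at most $C\tau N_0$. Ruelle's inequality [15] bounds the entropy of the measure by this sum. The variational principle now gives

$$h_N\le C\tau N/L. \tag{12}$$

## VI. Chaos in a finite group of defects

### A. A persistent form of chaos

We use quadratic forms to express expansion, as in [16]. Call a $C^1$ map $f$ *robustly chaotic* if there are a nonempty compact set $U$, a constant $\Lambda>1$, and continuous quadratic forms $\Psi_x$ on the tangent spaces over $U$, each having a positive direction, such that

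$$f(U)\subset\operatorname{int}U,\qquad\Psi_{f(x)}(df\,\xi)>\Lambda\Psi_x(\xi)\quad(x\in U,\ \xi\ne0). \tag{13}$$

The map need not be invertible. A flow is robustly chaotic if some time-$T$ map is. We need four facts.

(a) Property (13) is $C^1$-open, with the same $U,\Psi,\Lambda$.

(b) It survives taking a product with a rotation of a torus or with the zero map of a ball. Subtract from $\Psi$ the squared length of the new component.

(c) A flow with a hyperbolic attractor and a nonzero unstable bundle is robustly chaotic. Take $\Psi=|\xi^u|^2-|\xi^{cs}|^2$, a large $T$, and a small trapping neighbourhood.

(d) Consider

$$\dot x=f_\eta(x,y,t),\qquad\dot y=\eta^{-1}p(y)+\tilde f_\eta(x,y,t),$$

where $y=0$ is a hyperbolic sink of $p$. Suppose that $f_\eta,\tilde f_\eta$ are uniformly $C^2$-bounded in $(x,y)$. Suppose also that $f_\eta(x,0,t)\to f(x)$ in $C^1$ as $\eta\to0$, uniformly in $t$. Near $y=0$, the time-$T$ map then tends in $C^1$ to $(x,y)\mapsto(\Phi_f^T(x),0)$.

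Indeed, variation of constants bounds $y$ and its first variations by a multiple of $e^{-c_1t/\eta}+\eta$, with $c_1>0$. Gronwall's inequality then applies to $x$. By (a) and (b), robust chaos passes from the reduced system to the full one.

Fix $s>1$, and consider finite networks

$$\dot\theta_j=\omega_j+\sum_{l\ne j}|x_j-x_l|^{-s}\operatorname{Im}\big(\chi_jq_le^{i(\theta_l-\theta_j)}\big) \tag{14}$$

with distinct positions $x_j\in\mathbb R$. We call $(\chi_j,q_j)\in\mathbb C^2$ the *type* of oscillator $j$. Its entries are the sensitivity and the charge. A shift of phase replaces $(\chi,q)$ by $(\chi e^{-i\phi},qe^{i\phi})$.

The basic type is $(\chi_0,1)$, with $\chi_0=\bar g\gamma/g_r$. Condition B gives $\operatorname{Re}\chi_0<0$. Hence $g_i$ and $\operatorname{Im}\gamma$ have opposite signs, so $\operatorname{Im}\chi_0\ne0$.

We shall first obtain chaos with different types and frequencies. We then replace all the oscillators by identical ones.

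### B. Composite oscillators

A locked pair acts as one oscillator (compare [17]). Take two types for which $k_1=\operatorname{Re}(\chi_1q_2)$ and $k_2=\operatorname{Re}(\chi_2q_1)$ have a positive sum. Their *composite* is

$$\chi=\frac{k_2\chi_1+k_1\chi_2}{k_1+k_2},\qquad q=q_1+q_2. \tag{15}$$

In a robustly chaotic network, an oscillator of type (15) with position $x$ and frequency $\omega$ can be replaced by its two members. Put them at $x$ and $x+\eta^{1/s}$, with frequencies $\omega-\eta^{-1}\operatorname{Im}(\chi_1q_2)$ and $\omega-\eta^{-1}\operatorname{Im}(\chi_2q_1)$.

With $\psi=\theta_2-\theta_1$, their fast terms are $\Gamma_j(\psi)/\eta$, where $\Gamma_1=k_1\psi+O(\psi^2)$ and $\Gamma_2=-k_2\psi+O(\psi^2)$. The phase

$$\Theta=\theta_1+\int_0^\psi\frac{\Gamma_1}{\Gamma_1-\Gamma_2}\,d\psi$$

has no fast term. At $\psi=0$ its velocity combines those of the members with weights proportional to $k_2,k_1$. Fact (d) gives (15) and preserves robust chaos.

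Call a type *available* if it is obtained from the basic type by finitely many compositions and phase shifts.

**Lemma 3.** *For every sufficiently small $\chi\in\mathbb C$, some type $(\chi,q(\chi))$ with $q(\chi)>0$ is available. If $\operatorname{Re}\chi>0$, so are all types $(\chi,mq(\chi))$, $m\in\mathbb N$.*

*Proof.* Suppose $w=\chi q$ has negative real part and $p=\operatorname{Im}w/\operatorname{Re}w\ne0$. Compose the two copies $(\chi e^{\pm i\phi},qe^{\mp i\phi})$, with $\phi=\pi/2-t$ and small $t>0$. Formula (15) gives

$$\chi'=\chi(\sin t-ip\tan2t\cos t),\qquad q'=2q\sin t,$$

$$\chi'q'=2t^2(\operatorname{Re}w)(1+2p^2-ip)+O(t^4).$$

Shift the phase so that $\chi'>0$. Then $\operatorname{Re}q'$ decreases from zero with nonzero derivative in $t$, and $\operatorname{Im}q'$ has the sign opposite to that of $\operatorname{Im}w$.

Apply this construction to the basic type, and then to one fixed member of the resulting family. From the two families choose types with $\chi_1,\chi_2>0$ and $\operatorname{Re}q_1=\operatorname{Re}q_2<0$. Their charges have imaginary parts of opposite signs.

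Compose the first with $(-\chi_2e^{-i\phi},-q_2e^{i\phi})$. For small $\phi$ both $k_j$ are positive, and

$$\chi=\frac{\chi_1\chi_2}{k_1+k_2}\big[e^{-i\phi}\operatorname{Re}(q_2e^{i\phi})-\operatorname{Re}(q_1e^{-i\phi})\big],\qquad q=q_1-q_2e^{i\phi}.$$

At $\phi=0$ we have $\chi=0$ and $q\ne0$. The derivative of $\chi$ along the second family is real and nonzero, while $\operatorname{Im}\partial_\phi\chi\ne0$. The inverse function theorem, applied to $\chi q/|q|$, proves the first claim. For the second, compose $(\chi,mq)$ with $(\chi,q)$ repeatedly. ∎

### C. Two oscillators in a periodic field

Choose available types with $\chi_1\ne\chi_2$ and all $\chi_j,q_j>0$. Consider

$$\dot\theta_j=\omega+\chi_j\operatorname{Im}\big[e^{-i\theta_j}\big(u(t)+q_{3-j}e^{i\theta_{3-j}}\big)\big],\qquad j=1,2. \tag{16}$$

**Lemma 4.** *For some $\omega$, some $\nu>0$ and some finite sum $u=\sum_{n\ge1}u_ne^{in\nu t}$, the period map of (16) has a hyperbolic attractor with one unstable direction.*

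*Proof.* We use the Lie-algebra method of control theory (see [18]). Take $\omega=0$. Let $\mathcal G$ be the $C^1$ closure, among diffeomorphisms, of the semigroup of maps produced by piecewise constant $u$. By the product and commutator formulas, the smooth fields whose flows lie in $\mathcal G$ for all real times form a Lie algebra $\mathfrak g$.

Short strong pulses show that $\mathfrak g$ contains $\sum\chi_j\cos\theta_j\,\partial_j$ and $\sum\chi_j\sin\theta_j\,\partial_j$. Double brackets give the same fields with $\chi_j^3$ in place of $\chi_j$. Hence $\mathfrak g$ contains $\cos\theta_j\,\partial_j$, $\sin\theta_j\,\partial_j$ and $\partial_j$ for each $j$. Rotating $\theta_1$ by $\pi$ reverses the coupling field, so that field also belongs to $\mathfrak g$.

Write $z_j=e^{i\theta_j}$ and complexify. Brackets with $\partial_j$ separate Fourier components, so the algebra contains

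$$z_1^{-1}z_2(\chi_1q_2\partial_1-\chi_2q_1\partial_2).$$

Its bracket with $z_1^{-1}\partial_1$ is a nonzero multiple of $z_1^{-2}z_2\partial_2$. Further brackets with $z_j^{\pm1}\partial_j$, and complex conjugation, give $z_1^mz_2^e\partial_2$ for all $m$ and $|e|\le1$. By symmetry we also obtain every $z_2^l\partial_1$. Finally,

$$[z_2^{l-e}\partial_1,\ z_1^mz_2^e\partial_2]=iz_1^mz_2^l\big(m\partial_2-(l-e)\partial_1\big).$$

Subtracting the cases $e=0,1$ gives $z_1^mz_2^l\partial_1$, and symmetry gives $z_1^mz_2^l\partial_2$. Thus $\mathfrak g$ contains every trigonometric vector field. Consequently $\mathcal G$ contains every diffeomorphism smoothly isotopic to the identity.

Plykin [19] constructed an embedding of a disk into its interior with a one-dimensional hyperbolic attractor. Its square preserves orientation, so it extends to such a diffeomorphism of the torus. Hyperbolic attractors persist under $C^1$ perturbations, and the period map depends continuously in $C^1$ on $u\in L^1$. We may therefore take $u$ to be a trigonometric polynomial. Passing to a frame that rotates at a large multiple of $\nu$ makes all its frequencies positive and leaves the period map unchanged. ∎

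### D. Generation of the field

Put the two oscillators of (16) at $0$ and $1$. Add auxiliary oscillators at positions $Rx_p$, with $x_p>0$, small sensitivities in the right half-plane, and charges $R^s\hat q_p+O(1)$. Lemma 3 allows any $\hat q_p>0$.

As $R\to\infty$, the auxiliary oscillators form an autonomous network (14) with positions $x_p$ and charges $\hat q_p$. They act on the first two through the field $\sum\hat q_px_p^{-s}e^{i\theta_p}$.

Two auxiliary oscillators provide a reference signal. They have $\hat q_\pm=\varsigma$ and

$$x_-=1,\quad\omega_-=0,\quad\chi_-=\ell^{s+1};\qquad x_+=1+\ell,\quad\omega_+=\frac{5\nu}4,\quad\chi_+=\frac{3\nu\ell^s}{4\varsigma}.$$

As $\ell\to0$ we get $\dot\theta_-=0$. Measuring all phases from $\theta_-$, we have $\dot\theta_+=\nu(5-3\sin\theta_+)/4$. This is a Riccati equation for $e^{i\theta_+}$. Its solution is the image of $e^{i\nu t}$ under a Möbius automorphism of the disk that is not a rotation. Hence its Fourier coefficients $e_n$ are nonzero for all $n\ge1$.

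Perturb the nonzero $u_n$ so that no $e_n\bar u_n$ is a negative real number, and put $\beta_n=\frac12\arg(e_n\bar u_n)\in(-\frac\pi2,\frac\pi2)$. For each such $n$, add an oscillator with

$$x_n=n+1,\quad\hat q_n=|u_n|x_n^s,\quad\chi_n=\eta e^{-i\beta_n},\quad\omega_n=n\nu-\eta\varsigma n^{-s}|e_n|\sin\beta_n.$$

Put $\psi_n=\theta_n-n\nu t-\arg u_n$. The interactions between different harmonics have zero mean, so the averaged equations are

$$\dot\psi_n=\eta\varsigma n^{-s}|e_n|\,[\sin(\beta_n-\psi_n)-\sin\beta_n].$$

They have a hyperbolic sink at zero. By the averaging theorem, for small $\eta$ there is an exponentially attracting periodic solution with $\psi_n=O(\eta)$. It generates the field $u(t)+O(\varsigma)+O(\eta)$.

Choose $\varsigma$ and then $\eta$ small. The period map is a skew product over a hyperbolic sink, with the attractor of Lemma 4 in the fibre. It therefore has a hyperbolic attractor. By (c) and (b), the limiting flow, including the phase $\theta_-$, is robustly chaotic.

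By (a) we may now fix a small $\ell$ and then a large $R$. Replacing the composite oscillators by their members, one at a time, gives a robustly chaotic network (14) in which every oscillator has the basic type.

### E. Identical oscillators

Put $\varpi=-\operatorname{Im}(\bar g\kappa_Q)/g_r$, which is nonzero by B. In the chain the frequencies will be fixed by the positions:

$$\omega_j=\varpi\sum_{l\ne j}|x_j-x_l|^{-s}. \tag{17}$$

We show that this constraint can be met. Take the network just constructed, with frequencies $\omega_j^*$ and time $T$ in (13). Near each $x_j$ add two basic oscillators, at $y_j$ and $y_j+\eta^{1/s}$. Impose (17) on the enlarged network.

Since $\operatorname{Re}\chi_0<0$, each new pair locks in antiphase, with composite type $(0,0)$. Its members have the common fast frequency $(\varpi-\operatorname{Im}\chi_0)/\eta$, which we remove by a rotating frame. Let $\eta\to0$ through values for which this frame makes a whole number of turns in time $T$.

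The time-dependent coupling terms cancel in the limit at antiphase, so (d) applies. The pairs rotate freely in the reduced system. The original oscillators obey (14) with frequencies

$$\varpi\Big(\sum_{l\ne j}|x_j-x_l|^{-s}+2\sum_l|x_j-y_l|^{-s}\Big).$$

Take $|x_j-y_j|^{-s}=p+p_j$, where $2p_j=\omega_j^*/\varpi-3\sum_{l\ne j}|x_j-x_l|^{-s}$. As $p\to\infty$, these frequencies equal $2\varpi p+\omega_j^*+o(1)$. Fix a large $p$ with $2\varpi pT\in2\pi\mathbb Z$, and then a small $\eta$. By (a) and (b), the enlarged network is robustly chaotic.

Denote all its positions by $x_j$, and put $K^0_{jl}=|x_j-x_l|^{-s}$.

**Lemma 5.** *There is a compact neighbourhood $\mathcal K$ of $K^0$ such that, for a sequence of values $\eta\to0$, the system*

$$\dot A_j=A_j-g|A_j|^2A_j+\eta\sum_{l\ne j}K_{jl}(\gamma A_l-\kappa_QA_j) \tag{18}$$

*is robustly chaotic, with $T,U,\Psi,\Lambda$ common to all $K\in\mathcal K$.*

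*Proof.* Put $\beta=g_i/g_r$ and $A_j=g_r^{-1/2}e^{(1+i\beta)y_j+i\theta_j}$. Then $\dot y_j=1-e^{2y_j}+O(\eta)$, and

$$\dot\theta_j=-\beta+\eta\sum_lK_{jl}\big[\operatorname{Im}(\chi_0A_l/A_j)+\varpi\big].$$

Remove the rotation $-\beta$ and use the time $\eta t$. At $y=0$ and $K=K^0$, this is (14) with (17). Choose $\eta$ so that the removed rotation is a whole number of turns, and apply (d), (b) and (a). ∎

## VII. Transition from synchronization to chaos

It suffices to work near one value of $\alpha$, since finitely many such neighbourhoods cover $I$. Take the positions $x_j$ of Lemma 5 for that value.

For $E_0\le E<E_c$ we have $0<\tau\le C\epsilon$, so $L$ is bounded below. Put defects at

$$n_j=\lfloor\eta^{-1/s}Lx_j\rfloor.$$

For a fixed small $\eta$ from Lemma 5, we have $(\epsilon/\tau)J_{n_jn_l}=\eta K_{jl}$ with $K\in\mathcal K$.

Repeat this group around the ring, with gaps of at least $RL$, where $R$ is a large constant. Put $P$ at all other sites. For $N\ge CL$ there is room for $N_1\ge N/(CL)$ groups. The sum of $(\epsilon/\tau)J_{nm}$ over the defects of all other groups, including periodic images, is $O(R^{-s})$.

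In (9), divide $A$ and $y$ by $\sqrt\tau$, and remove the rotation $\operatorname{Im}\lambda_*$ from $A$. Let $\mathcal V$ be the product of $N_1$ copies of the field (18). Lemma 2 gives

$$\begin{aligned}\dot A&=\tau\big[\mathcal V(A)+O(R^{-s}+\delta+\sqrt\tau)\big]+\sqrt\tau\,O(vy),\\ \dot y&=\mathcal Hy+\tau\,O(A^3)+\sqrt\tau\,O(vy).\end{aligned} \tag{19}$$

On sets bounded in $\ell^\infty$, these estimates hold for the fields in $\ell^\infty$. By (8), they also hold for the derivatives in the $\ell^2$ operator norm.

There are no saddle sites, so $e^{t\mathcal H}$ decays exponentially in both norms. Take initial data in $U^{N_1}\times\{\|y\|_\infty\le1\}$ and a tangent vector $(\xi,\zeta)$ of unit length. As long as $\|A\|_\infty$ and $\|\xi\|_2$ remain bounded, variation of constants gives

$$\|y(t)\|_\infty+\|\zeta(t)\|_2\le C(e^{-t/C}+\tau).$$

Over a time $O(1/\tau)$, the terms containing $y$ or $\zeta$ therefore change $A$ and $\xi$ by $O(\sqrt\tau)$. Gronwall's inequality confirms the assumed bounds on this interval.

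Choose $t_*=T/\tau+O(1)$ with $t_*\operatorname{Im}\lambda_*\in2\pi\mathbb Z$, and let $f$ be the time-$T$ map of (18). In the scaled coordinates, $\Phi^{t_*}$ differs from

$$(A^1,\dots,A^{N_1},y)\mapsto(f(A^1),\dots,f(A^{N_1}),0) \tag{20}$$

by $O(R^{-s}+\sqrt\delta)$. This holds for values in $\ell^\infty$ and for derivatives in $\ell^2$, uniformly in $N$ and $\tau$.

The map (20) satisfies (13) with the form

$$\sum_{j=1}^{N_1}\Psi_{A^j}(\xi^j)-\|\zeta\|_2^2.$$

By compactness of $U$ and $\mathcal K$, it does so with margins independent of $N$, in the same two norms. Hence $\Phi^{t_*}$ satisfies (13) once $R$ is large and $\delta_0$ is small.

At each point this form is positive definite on a subspace of dimension $N_1$. Vectors in that subspace grow at least as fast as $\Lambda^{n/2}$ under $n$ iterations. Every point of the trapping set thus has $N_1$ Lyapunov exponents that are at least

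$$\frac{\log\Lambda}{2t_*}\ge\frac\tau C.$$

This proves (iii).

For the entropy we use Burguet's theorem [20]. For a $C^\infty$ map $f$ of a compact manifold, Lebesgue almost every $x$ has a limit of empirical measures whose entropy is at least

$$\max_j\ \limsup_{n\to\infty}\frac1n\log\|\wedge^jd_xf^n\|.$$

Modify (1) outside an absorbing ball so that it extends to a sphere, and apply this theorem to the time-one map. Almost every point of our trapping set then has an empirical limit of entropy at least $\tau N/(CL)$. In particular, $h_N\ge\tau N/(CL)$. Together with (12), this proves (iv) and completes the proof of the theorem. ∎

Finally, we vary $\alpha$ at fixed $E$. At fixed small $\epsilon$,

$$\partial_\alpha E_c=k\epsilon H'(\alpha)+O(\epsilon^2)<0.$$

Any $\alpha_c>0$ can thus be made the critical value by choosing $E=E_c(\epsilon,\alpha_c)$.

With the normalization (2) we have $\epsilon=(2-\alpha)+O((2-\alpha)^2)$. So $\alpha\to2$ is a weak-coupling limit, and $E_c$ again decreases with $\alpha$. For $E$ slightly above $E_0$,

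$$\alpha_c=2-\frac{E-E_0}{kH(2)}+O((E-E_0)^2).$$

For $(a,b,c)=(-4,-2,2)$ the constants are $E_0=\sqrt{37/8}$ and $kH(2)\approx2.00$.

In both cases, near $\alpha_c$, all solutions synchronize when $\alpha\ge\alpha_c$. When $\alpha<\alpha_c$, the quantity $\Delta$ is comparable to $\alpha_c-\alpha$. Since $\Delta^{O(\Delta)}\to1$, we obtain

$$L\asymp(\alpha_c-\alpha)^{-1/(1+\alpha_c)},\qquad\frac{h_N}N\asymp(\alpha_c-\alpha)^{(2+\alpha_c)/(1+\alpha_c)}\quad(N\ge CL).$$

## VIII. Conclusion

In the parameter domain considered, a long chain goes directly from synchronization of all solutions to robust extensive chaos. The threshold is exactly the Hopf bifurcation of one isolated defect. The shortest chaotic ring has length of order $\Delta^{-1/(1+\alpha)}$. Each segment of that length can produce entropy at a rate of order $\Delta$, and no arrangement does better by more than a constant factor.

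The result has limits. The chaotic motion coexists with a stable uniform locked state, and we do not claim that its basin is large. The constants have not been estimated. The theorem does not cover the values $a=-1.2$, $E=0.3$ simulated in [1], or the continuous fractional equation.
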